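# On the uniqueness and the continuous time limit of Foster–Viswanathan equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Kyle's sequential auction market with several insiders who hold correlated Gaussian signals, in the form given by Foster and Viswanathan. Choi and Larsen recently proved that an equilibrium exists and converges to the continuous-time equilibrium of Back, Cao and Willard. We prove that the symmetric linear equilibrium is unique for every number of insiders, every admissible correlation and every choice of auction times, even if strategies may depend on the whole history. We then determine the speed of convergence. For arbitrary auction times with mesh $h$, the error away from the closing time is $O(h\log(1/h))$, and this is sharp. More precisely, up to an error $O(1/N)$, a market with $M$ insiders and $N$ equidistant auctions agrees with the continuous-time market whose trading day is shortened by $\big(\frac14\log N+\frac{M-1}{M}\log\log N\big)/N$. We also obtain rates for prices, holdings and profits.

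## 1. Introduction.

Consider a market in which $M\ge2$ risk neutral insiders trade an asset of value
$$v=s_1+\dots+s_M,\qquad \operatorname{Var}(v)=1 .$$
Insider $i$ observes $s_i$. The signals are centered and jointly Gaussian, with equal variances and common correlation $\rho\in(-\frac1{M-1},1]$. Auctions take place at times $t_1,\dots,t_N$, where $0=t_0<t_1<\dots<t_N=1$. At auction $n$, insider $i$ submits an order $x^i_n$, and competitive market makers observe the total order flow
$$y_n=\sum_{i=1}^Mx_n^i+u_n,\qquad u_n=W_{t_n}-W_{t_{n-1}} .$$
Here $W$ is a standard Brownian motion independent of the signals. The market makers set the price $p_n=\mathbb E[v\,|\,y_1,\dots,y_n]$, with $p_0=0$, and insider $i$ maximizes $\mathbb E\sum_n(v-p_n)x_n^i$. Other variances of $v$ and $W$ reduce to this case by scaling.

Kyle [6] solved the model with one insider, and Holden and Subrahmanyam [5] treated identical signals. In both cases the linear equilibrium is unique. For a single auction, uniqueness holds for general Gaussian information [7].

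With several auctions and different signals, every insider learns about the others from the order flow. His incentives then depend on how much has already been revealed, which couples the forward filtering equations to the backward optimality conditions. Foster and Viswanathan [4] characterized the equilibria of the form
$$x_n^i=\beta_n\Delta_n\Big(s_i-\frac{p_{n-1}}M\Big),\qquad p_n=p_{n-1}+\lambda_ny_n,\qquad \Delta_n=t_n-t_{n-1}, \tag{1.1}$$
by a boundary value problem with second order conditions, which they solved numerically.

Back, Cao and Willard [1] found the continuous-time counterpart for $\rho<1$. Put
$$\theta=\frac{M-1}M,\qquad \alpha=\frac{2(M-2)}M,\qquad c=\frac{\theta(1-\rho)}{1+(M-1)\rho},$$
and let $B(q)=q^{-\alpha/2}e^{cq}$ and $H(q)=\int_q^\infty B(x)^{-2}\,dx$. For $t\in[0,1)$ define
$$H(q(t))=(1-t)H(1),\qquad \beta(t)=\sqrt{H(1)}\,B(q(t)),\qquad \lambda=\frac\beta q,\qquad \Sigma=\frac1q. \tag{1.2}$$
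Their equilibrium holdings and price start at zero and satisfy
$$dX^i_t=\beta(t)\Big(s_i-\frac{P_t}M\Big)dt,\qquad dP_t=\lambda(t)\Big(\sum_{i}dX_t^i+dW_t\Big), \tag{1.3}$$
and $\Sigma(t)$ is the conditional variance of $v$ given the order flow.

Limits of frequent trading for a single insider were obtained in [6] and [2]. For the present model, Choi and Larsen [3] recently proved that a discrete equilibrium exists and converges to (1.2). These two facts are theirs. We address two questions which, as far as we know, remain open. Is the discrete equilibrium unique? How large is the error of the continuous-time approximation?

Section 2 reduces all symmetric linear equilibria to a scalar recursion and shows that the second order conditions follow from it. Uniqueness is proved in Section 3 (Theorem 3.1). Section 4 contains the error bound for arbitrary auction times (Theorem 4.1) and the exact error for equidistant ones (Theorem 4.4). Prices, holdings and profits are treated in Section 5. The proofs use only the Kalman filter, the Itô isometry and Doob's inequality.

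### 1.1. Notation.

We write $h=\max_n\Delta_n$, $\tau_n=1-t_n$ and $y_{<n}=(y_1,\dots,y_{n-1})$. The $L^2$-norm is denoted by $\|\cdot\|$. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $M$ and $\rho$ unless stated otherwise. Let
$$\ell(x)=x\log(e/x)\quad(0<x\le1),\qquad \ell(x)=1\quad(x>1).$$
This function is nondecreasing and satisfies $\ell(2x)\le2\ell(x)$.

Let $\kappa(q)=c+\frac1{Mq}$. Given real numbers $\beta_1,\dots,\beta_N$, we set $q_0=1$ and
$$\varepsilon_n=\beta_n^2\Delta_n,\quad q_n=q_{n-1}+\varepsilon_n,\quad \Sigma_n=\frac1{q_n},\quad\lambda_n=\frac{\beta_n}{q_n},\quad a_n=1-\frac{\theta\varepsilon_n}{q_n},\quad g_n=\varepsilon_n\kappa(q_{n-1}). \tag{1.4}$$
Note that $1/M\le a_n\le1$ and $a_nq_n=q_{n-1}+\varepsilon_n/M$.

## 2. Symmetric linear equilibria.

We do not assume the Markovian form (1.1).

**Definition 2.1.** A *symmetric linear equilibrium* consists of affine order rules $(s_i,y_{<n})\mapsto x_n^i$, common to all insiders, and affine pricing rules $(y_1,\dots,y_n)\mapsto p_n$ with the following properties.

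1. If all insiders follow the order rules, then $p_n=\mathbb E[v\,|\,y_1,\dots,y_n]$.
2. Given the pricing rules and the rules of the others, no insider gains by using other Borel functions of $(s_i,y_{<n})$ with square integrable orders.

**Proposition 2.2.** *The symmetric linear equilibria are exactly the rules (1.1) in which $\lambda_n$ is given by (1.4) and $\beta_1,\dots,\beta_N>0$ solve*
$$\frac{1-g_n}{\beta_n}=\frac{a_{n+1}}{\beta_{n+1}}\quad(1\le n<N),\qquad g_N=1. \tag{2.1}$$

Apart from positivity, no inequality appears in this characterization. The reason is the next lemma, which is proved in Appendix A.1.

**Lemma 2.3.** *Let $\beta$ be a positive solution of (2.1), and let $G$ be the lower triangular matrix with entries*
$$G_{mn}=\lambda_n\prod_{k=n+1}^ma_k,\qquad m\ge n. \tag{2.2}$$
*Then $\xi\cdot G\xi\ge0$ for all $\xi\in\mathbb R^N$.*

*Proof of Proposition 2.2.* The variable $d_i=s_i-v/M$ is independent of $(v,W)$ and has variance $c/M$.

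*Step 1: prices.* Take any common affine order rule, and denote the coefficient of $s_i$ in $x_n^i$ by $\beta_n\Delta_n$. Observing $y_1,\dots,y_n$ is equivalent to observing $\beta_k\Delta_kv+u_k$ for $k\le n$. Hence property 1 is equivalent to
$$q_n(v-p_n)=v-\sum_{k\le n}\beta_ku_k , \tag{2.3}$$
and $\Sigma_n$ is the conditional variance of $v$. We can therefore write
$$x_n^i=\beta_n\Delta_n\Big(s_i-\frac{p_{n-1}}M\Big)+\varphi_n,\qquad p_n=p_{n-1}+\lambda_n(y_n-M\varphi_n),$$
where $\varphi_n$ is an affine function of $y_{<n}$. The order flow has a nondegenerate Gaussian law, so affine identities in $y$ that hold almost surely hold everywhere.

*Step 2: best responses.* Fix $i$, and let $y^0,p^0$ be the order flow and the prices that result if insider $i$ never trades. All other rules are affine. If he submits orders $x=(x_n)$, then $y_n-y_n^0$ is therefore a fixed linear function of $x_1,\dots,x_n$. Likewise $p=p^0+Gx$, where $G$ is a deterministic lower triangular matrix with $G_{nn}=\lambda_n$.

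By induction on $n$, the $\sigma$-field $\sigma(s_i,y_{<n})$ equals $\mathcal F_n=\sigma(s_i,y^0_{<n})$ whatever strategy he uses. The same induction shows that every sequence with $x_n\in L^2(\mathcal F_n)$ is generated by a strategy. Replacing $x$ by $x+\xi$ changes his expected profit by
$$\sum_n\mathbb E[\xi_n\Gamma_n]-\mathbb E[\xi\cdot G\xi],\qquad \Gamma_n=v-p_n-\sum_{m\ge n}G_{mn}x_m .$$
Thus property 2 holds if and only if, for $x=x^i$,
$$\mathbb E[\Gamma_n\,|\,\mathcal F_n]=0\ \text{ for all }n,\qquad G+G^T\ \text{is positive semidefinite}. \tag{2.4}$$

*Step 3: every equilibrium has the form (1.1).* Assume (2.4). Then $\lambda_n\ge0$. If $\lambda_n=0$, semidefiniteness forces $G_{mn}=0$ for all $m\ge n$, so that $\Gamma_n=v-p_n$. This contradicts (2.4), because (2.3) gives
$$\operatorname{Cov}(v-p_n,s_i)=\frac1{Mq_n}. \tag{2.5}$$
Hence all $\lambda_n$ and $\beta_n$ are positive.

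The variable $s_i-p_{m-1}/M=d_i+(v-p_{m-1})/M$ is centered and independent of $y_{<m}$. Conditioning (2.4) on $y_{<k}$ therefore yields
$$\sum_{m\ge n}G_{mn}\,\mathbb E[\varphi_m\,|\,y_{<k}]=0,\qquad n=k,\dots,N .$$
This triangular system has a nonzero diagonal. It follows that $\varphi_k=\mathbb E[\varphi_k\,|\,y_{<k}]=0$ for every $k$.

*Step 4: the recursion.* Now consider any rules (1.1) with $\beta_n>0$ and $\lambda_n=\beta_n/q_n$. A unit change of $p_{m-1}$ changes the total order of the other insiders by $-\theta\beta_m\Delta_m$, and hence changes $p_m$ by $a_m$. So $G$ is given by (2.2).

The variable $\Gamma_n$ is centered and uncorrelated with $y_{<n}$. By joint Gaussianity, the first condition in (2.4) reduces to $\operatorname{Cov}(\Gamma_n,s_i)=0$. We have
$$\operatorname{Cov}(x_m^i,s_i)=\beta_m\Delta_m\Big(\frac cM+\frac1{M^2q_{m-1}}\Big)=\frac{g_m}{M\beta_m}.$$
In view of (2.5), the condition reads
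$$\frac1{\beta_n}=\sum_{m\ge n}\frac{g_m}{\beta_m}\prod_{k=n+1}^ma_k,\qquad n=1,\dots,N .$$
This is equivalent to (2.1). The second condition in (2.4) then holds by Lemma 2.3. ∎

## 3. Uniqueness.

**Theorem 3.1.** *For every $M\ge2$, every $\rho\in(-\frac1{M-1},1]$ and every choice of auction times, there is exactly one symmetric linear equilibrium.*

*Proof.* We pass to variables in which (2.1) is monotone. Let
$$r_n=\frac{q_{n-1}}{\varepsilon_n},\qquad Q_n=cq_n .$$
Positive vectors $\beta$ correspond bijectively to positive vectors $r$, and
$$Q_0=c,\qquad Q_n=Q_{n-1}\Big(1+\frac1{r_n}\Big),\qquad g_n=\frac{Q_{n-1}+1/M}{r_n},\qquad a_n=1-\frac\theta{1+r_n}.$$
Square the first equation in (2.1), keeping in mind that its right side is positive, and multiply it by $q_n$. Since $q_n/\beta_n^2=\Delta_n(1+r_n)$ and $q_n/\beta_{n+1}^2=\Delta_{n+1}r_{n+1}$, the system (2.1) is equivalent to
$$\Delta_nU(r_n,Q_{n-1})=\Delta_{n+1}V(r_{n+1})\quad(n<N),\qquad r_N=Q_{N-1}+\frac1M, \tag{3.1}$$
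where
$$U(r,Q)=(1+r)\Big(1-\frac{Q+1/M}r\Big)_+^2,\qquad V(r)=r\Big(1-\frac\theta{1+r}\Big)^2 .$$
The function $V$ is positive and strictly increasing on $(0,\infty)$.

We prove the following by backward induction on $n$. For every starting value $Q_{n-1}=Q\ge0$, the equations (3.1) with indices $n,\dots,N$ have exactly one positive solution, and its first component $r_n=R_n(Q)$ is continuous and strictly increasing in $Q$.

For $n=N$ we have $R_N(Q)=Q+1/M$. Suppose the claim holds for $n+1$. Then the only equation left to solve is
$$\Phi(r,Q):=\Delta_nU(r,Q)-\Delta_{n+1}V\Big(R_{n+1}\big(Q(1+1/r)\big)\Big)=0 .$$
The subtracted term is positive and nonincreasing in $r$. Hence $\Phi(r,Q)<0$ for $r\le Q+1/M$, and beyond this point $\Phi(\cdot,Q)$ increases strictly to $+\infty$. So there is exactly one root $R_n(Q)$.

The root is continuous in $Q$, because $\Phi$ is continuous and changes sign strictly there. It is strictly increasing in $Q$, because $\Phi$ is strictly decreasing in $Q$. This completes the induction.

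Taking $n=1$ and $Q=c$, we find that (2.1) has exactly one positive solution. Proposition 2.2 concludes the proof. ∎

The computations in [4] indicate that prices are more informative when signals are more correlated. The same monotonicity proves this at every auction.

**Corollary 3.2.** *For fixed $M$, fixed auction times and $n\ge1$, the conditional variance $\Sigma_n$ is strictly decreasing in $\rho$.*

*Proof.* The constant $c$ is strictly decreasing in $\rho$. Let $c<c'$, and mark the second equilibrium by primes. Suppose that $Q_{n-1}<Q'_{n-1}$, as is the case for $n=1$. Then $r_n<r_n'$.

We claim that $Q_n<Q'_n$ if $n<N$. Otherwise $r_{n+1}\ge r'_{n+1}$, and (3.1) gives
$$(1+r_n)(1-g_n)^2\ge(1+r_n')(1-g_n')^2 .$$
But $g_n=\frac{Q_n}{1+r_n}+\frac1{Mr_n}$, so we would also have $g_n'<g_n<1$. Together with $r_n<r_n'$ this is a contradiction.

By induction, $r_n<r_n'$ for all $n$. Since $q_n=\prod_{k\le n}(1+1/r_k)$, we obtain $q_n>q_n'$. ∎

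## 4. Continuous time limit I: coefficients.

From now on $\rho<1$, so that $c>0$, and (1.4) refers to the unique equilibrium.

**Theorem 4.1.** *For arbitrary auction times and every $n\ge1$ with $\tau_n\ge h$,*
$$|q_n-q(t_n)|+\Big|\frac{\beta_n}{\beta(t_n)}-1\Big|+\Big|\frac{\lambda_n}{\lambda(t_n)}-1\Big|\lesssim\ell\Big(\frac h{\tau_n}\Big).$$
*In particular, the error is $O(h\log(e/h))$ on every interval $[0,S]$ with $S<1$ as $h\to0$.*

### 4.1. Preliminaries.

The terminal condition in (2.1) is imposed where $q(t)$ and $\beta(t)$ blow up. Instead of comparing the two systems step by step, we compare their first integrals. For $q\ge1$ let
$$\Psi(q)=B(q)^2H(q)=\int_0^\infty\Big(1+\frac xq\Big)^\alpha e^{-2cx}\,dx .$$
The two representations give
$$\frac1{2c}\le\Psi\le\Psi(1),\qquad \Psi'=\Big(2c-\frac\alpha q\Big)\Psi-1,\qquad(\log H)'=-\frac1\Psi, \tag{4.1}$$
$$\Psi(q)=\frac1{2c}+\frac\alpha{4c^2q}+O(q^{-2}),\qquad \Psi',\ \Psi'',\ \Psi'''=O(q^{-2}). \tag{4.2}$$
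From (1.2) we obtain
$$q'(t)=\beta(t)^2=\frac{\Psi(q(t))}{1-t},\qquad 2cq(t)-\alpha\log q(t)=\log\frac1{1-t}+O(1). \tag{4.3}$$
In continuous time, then, $\Psi(q)/\beta^2$ is the remaining trading time and $B(q)/\beta$ is constant.

By (2.1), the two formulas
$$z_{n-1}=\frac{a_n}{\beta_n},\qquad z_n=\frac{1-g_n}{\beta_n}\qquad(1\le n\le N) \tag{4.4}$$
consistently define $z_0,\dots,z_{N-1}>0$ and $z_N=0$. In particular $g_n\le1$, and hence $\varepsilon_n\le1/c$. The discrete versions of the two first integrals are
$$T_n=z_n^2\Psi(q_n),\qquad K_n=z_nB(q_n).$$
Since $T_n=K_n^2H(q_n)$, we have the exact identities
$$\frac{H(q_n)}{H(1)}=\frac{T_n}{T_0}\Big(\frac{K_0}{K_n}\Big)^2,\qquad \beta_n^2=(1-g_n)^2\,\frac{\Psi(q_n)}{T_n}\qquad(1\le n<N). \tag{4.5}$$

The next two lemmas are proved in Appendices A.2 and A.3.

**Lemma 4.2.** *There is a bounded function $f$ on $[1,\infty)$ with $f(q)=-\frac c2-\frac1{2q}+O(q^{-2})$ such that*
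$$T_{n-1}-T_n=\Delta_n\big(1+f(q_{n-1})\varepsilon_n+O(\varepsilon_n^2)\big),\qquad 1\le n\le N .$$

**Lemma 4.3.** *For all $n$,*
$$T_n\asymp z_n^2\asymp\tau_n,\qquad \beta_n^2\asymp\frac1{\tau_{n-1}},\qquad\varepsilon_n\asymp\frac{\Delta_n}{\tau_{n-1}}. \tag{4.6}$$
*If $\tau_n\ge h$, then $1-g_m\gtrsim1$ for $1\le m\le n$, and*
$$|T_n-\tau_n|\lesssim h\log\frac{e\tau_n}h,\qquad\Big|\log\frac{K_n}{K_0}\Big|\lesssim\frac h{\tau_n}. \tag{4.7}$$

### 4.2. Arbitrary auction times.

*Proof of Theorem 4.1.* By (1.2) and (4.5),
$$\log H(q_n)-\log H(q(t_n))=\log\frac{T_n}{\tau_n}-\log T_0-2\log\frac{K_n}{K_0}.$$
Lemma 4.3 bounds the three terms on the right by constant multiples of $\ell(h/\tau_n)$, $\ell(h)$ and $h/\tau_n$, respectively. Each of these is at most $\ell(h/\tau_n)$. Since $|(\log H)'|\ge1/\Psi(1)$, the estimate for $q_n$ follows.

By (4.3) and (4.5),
$$\frac{\beta_n^2}{\beta(t_n)^2}=(1-g_n)^2\,\frac{\Psi(q_n)}{\Psi(q(t_n))}\,\frac{\tau_n}{T_n}.$$
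Here $g_n\lesssim h/\tau_n$ by (4.6), and $\Psi$ is Lipschitz and bounded below. So every factor is $1+O(\ell(h/\tau_n))$, which proves the estimate for $\beta_n$. The estimate for $\lambda_n=\beta_n/q_n$ follows because $q_n\ge1$. ∎

### 4.3. The exact error for equidistant auctions.

The logarithm in Theorem 4.1 cannot be removed.

**Theorem 4.4.** *Let $t_n=n/N$, fix $S<1$, and put*
$$\delta_N=\frac1N\Big(\frac14\log N+\theta\log\log N\Big),\qquad\tilde t_n=\frac{t_n}{1-\delta_N}.$$
*As $N\to\infty$, uniformly in $0<t_n\le S$,*
$$\Sigma_n=\Sigma(\tilde t_n)+O\Big(\frac1N\Big),\qquad\beta_n=\frac{\beta(\tilde t_n)}{\sqrt{1-\delta_N}}+O\Big(\frac1N\Big),\qquad\lambda_n=\frac{\lambda(\tilde t_n)}{\sqrt{1-\delta_N}}+O\Big(\frac1N\Big).$$
*The constants may depend on $S$. In particular,*
$$\Sigma_n-\Sigma(t_n)=-t_n\lambda(t_n)^2\,\delta_N+O(1/N). \tag{4.8}$$

*Proof.* For $1\le m\le N$, let $j=N-m+1=N\tau_{m-1}$ be the number of auctions left, and put $L_j=\log(eN/j)$. Lemma 4.3 gives $NT_{m-1}\asymp j$, $NT_{m-1}=j+O(\log(ej))$ and $a_m=1+O(1/j)$. Therefore
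$$\varepsilon_m=\frac{a_m^2\Psi(q_{m-1})}{NT_{m-1}}=\frac{\Psi(q_{m-1})}j+O\Big(\frac{\log(ej)}{j^2}\Big).$$
From Lemma 4.2, (4.2) and the identity $2+\alpha=4\theta$ we get
$$f(q)\Psi(q)=-\frac14-\frac\theta{2cq}+O(q^{-2}).$$
Theorem 4.1 gives $q_{m-1}=q(t_{m-1})+O(1)$. By (4.3), it follows that $q_{m-1}\asymp L_j$ and $2cq_{m-1}=L_j+O(\log(eL_j))$. Inserting these expansions into Lemma 4.2 yields
$$N(T_{m-1}-T_m)=1-\frac1{4j}-\frac\theta{jL_j}+O\Big(\frac{\log(ej)}{j^2}+\frac{\log(eL_j)}{jL_j^2}\Big).$$
The error terms have a bounded sum over $1\le j\le N$. For the second one, note that for each integer $l\ge1$ the indices with $l\le L_j<l+1$ satisfy $\sum 1/j\lesssim1$.

Now let $0\le t_n\le S$, so that $N-n\ge(1-S)N$. Comparison with integrals gives
$$\sum_{j\le N-n}\frac1j=\log N+O(1),\qquad\sum_{j\le N-n}\frac1{jL_j}=\log\log N+O(1).$$
Summing over $m>n$ and using $T_N=0$, we obtain
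$$T_n=\tau_n-\delta_N+O(1/N)=(1-\delta_N)(1-\tilde t_n)+O(1/N).$$
This includes the case $n=0$. Moreover, $K_n/K_0=1+O(1/N)$ and $g_n=O(1/N)$ by Lemma 4.3.

The first identity in (4.5) now reads $H(q_n)/H(1)=1-\tilde t_n+O(1/N)$. Hence $q_n=q(\tilde t_n)+O(1/N)$. The second identity and (4.3) then give $\beta_n^2=\beta(\tilde t_n)^2/(1-\delta_N)+O(1/N)$. This proves the three expansions. Finally, (4.8) follows from $\Sigma'=-\lambda^2$ and $\delta_N^2=O(1/N)$. ∎

## 5. Continuous time limit II: prices, holdings and profits.

We construct both markets from the same signals and the same Brownian motion. By the Kalman–Bucy filter, the price $P$ in (1.3) is the martingale of conditional expectations of $v$ given the continuous order flow, and
$$q(t)(v-P_t)=v-\int_0^t\beta\,dW,\qquad P_1=v. \tag{5.1}$$
Let $\Pi^h$ and $\Pi$ denote the total expected profit of the insiders in the discrete and the continuous market.

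**Theorem 5.1.** *For arbitrary auction times, every $S<1$ and every $i$,*
$$\Big\|\max_{t_n\le S}|p_n-P_{t_n}|\Big\|\lesssim\ell\Big(\frac h{1-S}\Big),\qquad\Big\|\max_{n\le N}|p_n-P_{t_n}|\Big\|\lesssim\frac1{\sqrt{\log(e/h)}}, \tag{5.2}$$
$$\Big\|\max_{n\le N}\Big|\sum_{k\le n}x_k^i-X^i_{t_n}\Big|\Big\|+|\Pi^h-\Pi|\lesssim\sqrt h. \tag{5.3}$$
*For equidistant auctions and fixed $S\in(0,1)$, both rates in (5.2) are sharp.*

*Proof.* Put $\omega(t)=\ell(h/(1-t))$. For $t\in[t_{n-1},t_n)$ let $\bar\beta(t)=\beta_n$, $\bar\lambda(t)=\lambda_n$, $\bar p_t=p_{n-1}$ and $\bar P_t=P_{t_{n-1}}$. We first show that
$$|\bar\beta(t)-\beta(t)|+|\bar\lambda(t)-\lambda(t)|\lesssim\frac{\omega(t)}{\sqrt{1-t}},\qquad 0\le t<1. \tag{5.4}$$
If $1-t\ge2h$, then $\tau_n\ge(1-t)/2\ge h$. In this case (5.4) follows from Theorem 4.1, because the logarithmic derivatives of $\beta$ and $\lambda$ are $O(1/(1-t))$. If $1-t<2h$, then $\omega(t)\gtrsim1$, and all four functions are $O((1-t)^{-1/2})$ by (4.3) and (4.6). This proves (5.4).

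Direct integration gives
$$\int_0^1\frac{\omega(t)}{\sqrt{1-t}}\,dt\lesssim\sqrt h,\qquad\int_0^S\frac{\omega(t)^2}{1-t}\,dt\lesssim\omega(S)^2\quad\text{if }1-S\ge h. \tag{5.5}$$

*Prices.* By (2.3) and (5.1), for $n<N$,
$$p_n-P_{t_n}=\frac{q_n-q(t_n)}{q_n}(v-P_{t_n})+\frac1{q_n}\int_0^{t_n}(\bar\beta-\beta)\,dW .$$
If $1-S\ge h$, the first bound in (5.2) follows from Theorem 4.1, Doob's inequality, (5.4) and (5.5). If $1-S<h$, it holds because $p$ and $P$ are martingales bounded by $1$ in $L^2$.

For the second bound, let $m$ be the last index with $\tau_m\ge\sqrt h$. The maximum over $n\le m$ has norm $O(\ell(\sqrt h))$, which is within the claimed bound. Since $\tau_m\le2\sqrt h$, Theorem 4.1 and (4.3) show that $q_m$ and $q(t_m)$ are both $\gtrsim\log(e/h)$. The remaining indices are covered by Doob's inequality, which gives
$$\Big\|\max_{n\ge m}|v-p_n|\Big\|\le\frac3{\sqrt{q_m}},\qquad\Big\|\max_{n\ge m}|v-P_{t_n}|\Big\|\le\frac3{\sqrt{q(t_m)}}.$$

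*Holdings.* The difference $\sum_{k\le n}x_k^i-X_{t_n}^i$ equals
$$\int_0^{t_n}(\bar\beta-\beta)\Big(s_i-\frac{\bar p}M\Big)dt+\frac1M\int_0^{t_n}\beta(\bar P-\bar p)\,dt+\frac1M\int_0^{t_n}\beta(P-\bar P)\,dt .$$
By (5.4) and (5.2), the first two integrands have norm $O(\omega(t)/\sqrt{1-t})$. Their contribution is $O(\sqrt h)$ by (5.5).

The third integral is a martingale in $n$. Its $n$-th increment has second moment at most
$$\Big(\int_{t_{n-1}}^{t_n}\beta\,dt\Big)^2\big(\Sigma(t_{n-1})-\Sigma(t_n)\big)\lesssim h\big(\Sigma(t_{n-1})-\Sigma(t_n)\big),$$
where $\Sigma(1)=0$. Summing over $n$ and applying Doob's inequality again gives $O(\sqrt h)$.

*Profits.* Since $\mathbb E[(v-p_n)y_n]=0$, equation (2.3) gives
$$\Pi^h=-\sum_n\mathbb E[(v-p_n)u_n]=\int_0^1\bar\lambda\,dt .$$
Also $\Pi=\int_0^1\beta\,\mathbb E[(v-P_t)^2]\,dt=\int_0^1\lambda\,dt$. Now apply (5.4) and (5.5).

*Sharpness.* We have $\|p_n-P_{t_n}\|\ge|\sqrt{\Sigma_n}-\sqrt{\Sigma(t_n)}|$. At the last auction with $t_n\le S$, the right side is of order $\log N/N$ by (4.8). At $n=N$ it equals $q_N^{-1/2}$, and $q_N\le q_{N-1}+1/c\lesssim\log N$ by Theorem 4.1 and (4.3). ∎

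## 6. Discussion.

The functions in Theorem 4.4 are those of the equilibrium (1.2) rescaled to a trading day of length $1-\delta_N$. Discrete trading thus acts like an earlier close. By (4.8), at any fixed interior time and for large $N$, discrete prices are strictly more informative than continuous ones.

The proof also shows where the loss of time occurs. To leading order, the $j$-th auction from the end contributes $1/(4jN)$. These contributions add up to the logarithm, and the optimality conditions carry their effect back to the opening. The two leading terms of the correction do not depend on $\rho$, although the remainder does.

The constants in Sections 4 and 5 are not claimed to be uniform as $\rho\to1$, but Corollary 3.2 still identifies the limit in that regime. Let $\rho_k\to1$ and $h_k\to0$ at any relative speed, with $\rho_k=1$ allowed, and fix $t\in(0,1)$. For each $\rho<1$, Corollary 3.2 and Theorem 4.1 show that the upper limit of the conditional variance at time $t$ is at most the value $\Sigma(t)$ belonging to $\rho$. As $\rho\to1$ we have $H(q)/H(1)\to1$ for every fixed $q$, so this value tends to $0$. The immediate revelation found in [5] therefore holds along all such sequences.

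## 7. Conclusion and Outlook.

The Foster–Viswanathan market has exactly one symmetric linear equilibrium. For imperfectly correlated signals, it approaches the Back–Cao–Willard equilibrium at rate $h\log(1/h)$ away from the close, for any placement of the auctions. For equidistant auctions we have identified the error up to $O(1/N)$.

Our uniqueness theorem allows arbitrary deviations, but it concerns equilibria in symmetric, pure, affine strategies, the class studied in [4] without the Markov restriction. We have not excluded asymmetric, mixed or nonlinear equilibria. For asymmetric linear strategies the scalar precision $q_n$ becomes a matrix, and the monotonicity used in Section 3 would need a replacement.

## Appendix A. Proofs of the lemmas.

### A.1. Proof of Lemma 2.3.

Let $D=G\xi$ and $D_0=0$. Then $D_n=a_nD_{n-1}+\lambda_n\xi_n$, and Young's inequality gives
$$\xi_nD_n=\frac{D_n^2-a_nD_nD_{n-1}}{\lambda_n}\ge\frac{1-g_n}{2\lambda_n}D_n^2-\frac{a_n^2}{2(1+g_n)\lambda_n}D_{n-1}^2 .$$
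We have $a_nq_n=q_{n-1}+\varepsilon_n/M\le(1+g_n)q_{n-1}$. For $n\ge2$, this and (2.1) imply
$$\frac{a_n^2}{(1+g_n)\lambda_n}=\frac{a_nq_n}{1+g_n}\cdot\frac{a_n}{\beta_n}\le q_{n-1}\frac{1-g_{n-1}}{\beta_{n-1}}=\frac{1-g_{n-1}}{\lambda_{n-1}}.$$
The resulting lower bounds telescope, and so $\xi\cdot G\xi\ge\frac{1-g_N}{2\lambda_N}D_N^2=0$. ∎

### A.2. Proof of Lemma 4.2.

By (4.4) and $\beta_n^{-2}=\Delta_n/\varepsilon_n$, we have $T_{n-1}-T_n=\Delta_nF(q_{n-1},\varepsilon_n)/\varepsilon_n$, where
$$F(q,\varepsilon)=\Big(1-\frac{\theta\varepsilon}{q+\varepsilon}\Big)^2\Psi(q)-\big(1-\varepsilon\kappa(q)\big)^2\Psi(q+\varepsilon).$$
By (4.1) and (4.2), the derivatives of $F$ in $\varepsilon$ up to order three are bounded for $q\ge1$ and $0\le\varepsilon\le1/c$. Clearly $F(q,0)=0$. Since $\alpha=2\theta-2/M$, equation (4.1) gives
$$\partial_\varepsilon F(q,0)=\Big(2\kappa-\frac{2\theta}q\Big)\Psi-\Psi'=\Big(2c-\frac\alpha q\Big)\Psi-\Psi'=1 .$$
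The coefficient of $\varepsilon^2$ is
$$f(q)=\frac{2\theta+\theta^2}{q^2}\Psi-\kappa^2\Psi+2\kappa\Psi'-\frac12\Psi''=-\frac c2-\Big(\frac1M+\frac\alpha4\Big)\frac1q+O(q^{-2}),$$
and $\frac1M+\frac\alpha4=\frac12$. Taylor's formula completes the proof. ∎

### A.3. Proof of Lemma 4.3.

Since $\varepsilon_m\le1/c$ and $T_N=0$, summing Lemma 4.2 over $m>n$ gives $z_n^2\asymp T_n\lesssim\tau_n$.

For the reverse inequality, fix $n<N$ and put $\zeta_m=q_m-q_n$ for $m\ge n$. From $g_m\ge c\varepsilon_m$ and $a_m\ge q_{m-1}/q_m$ we get
$$\frac{z_m}{z_{m-1}}=\frac{1-g_m}{a_m}\le e^{-c\varepsilon_m}\frac{q_m}{q_{m-1}} .$$
As $q_n\ge1$, this implies $z_m\le z_n(1+\zeta_m)e^{-c\zeta_m}$. Using $1/\beta_m\le Mz_{m-1}$ and $\zeta_m-\zeta_{m-1}=\varepsilon_m\le1/c$, we conclude that
$$\tau_n=\sum_{m>n}\frac{\varepsilon_m}{\beta_m^2}\le M^2z_n^2\sum_{m>n}\varepsilon_m(1+\zeta_{m-1})^2e^{-2c\zeta_{m-1}}\le e^2M^2z_n^2\int_0^\infty(1+x)^2e^{-2cx}\,dx .$$
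Together with $z_{n-1}\le1/\beta_n\le Mz_{n-1}$, this proves (4.6).

Now let $\tau_n\ge h$. By Lemma 4.2 and (4.6),
$$|T_n-\tau_n|\lesssim\sum_{m>n}\frac{\Delta_m^2}{\tau_{m-1}}\le\int_0^{\tau_n}\min\Big(1,\frac h\tau\Big)d\tau=h\log\frac{e\tau_n}h .$$

For $1\le m\le n$ we have $\tau_{m-1}\le2\tau_m$, and hence $1-g_m=z_m\beta_m\gtrsim1$ by (4.6). Furthermore,
$$\log\frac{K_m}{K_{m-1}}=\log(1-g_m)-\log a_m+c\varepsilon_m-\frac\alpha2\log\Big(1+\frac{\varepsilon_m}{q_{m-1}}\Big).$$
The arguments of all three logarithms are bounded away from zero. The coefficient of $\varepsilon_m$ in the Taylor expansion of the right side is
$$-\kappa(q_{m-1})+\frac\theta{q_{m-1}}+c-\frac\alpha{2q_{m-1}}=0 .$$
Consequently
$$\Big|\log\frac{K_n}{K_0}\Big|\lesssim\sum_{m\le n}\varepsilon_m^2\lesssim h\sum_{m\le n}\frac{\Delta_m}{\tau_{m-1}^2}\le h\int_{\tau_n}^1\frac{d\tau}{\tau^2}\le\frac h{\tau_n}.$$
This proves (4.7). ∎
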